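\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HC}{\mathbf{H}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ov}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Rightmost Ginibre Eigenvalues without Off-Diagonal Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rightmost eigenvalues of a large real or complex Ginibre matrix are
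asymptotically Poisson, and their maximal real part has Gumbel fluctuations.
Cipolloni, Erd\H{o}s, Schr\"oder and Xu~\cite{CESX} proved this with an error
of order $(\log\log n)^2/\log n$. We give a simpler proof. It replaces the
off-diagonal asymptotics of the correlation kernel by the orthogonality of
monomials, and the only asymptotic formula it quotes is Stirling's. The same
argument yields the optimal error $\log\log n/\log n$ found by Hu and
Ma~\cite{HM}.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an $n\times n$ Ginibre matrix: the entries of $\sqrt nX$ are
independent standard Gaussian variables, either real ($\beta=1$) or complex
($\beta=2$). Its eigenvalues $\sigma_1,\dots,\sigma_n$ have determinantal
correlation functions for $\beta=2$~\cite{Gin} and Pfaffian ones for
$\beta=1$~\cite{BS,Sin,SW}. They asymptotically fill the unit disk, and their
largest modulus has Gumbel fluctuations, as shown by Rider~\cite{Rid} for
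$\beta=2$ and by Rider and Sinclair~\cite{RS} for $\beta=1$.

This note concerns their largest real part. To describe its distribution, put
\begin{equation}\label{gamma}
 \gamma:=\frac{\log n-5\log\log n-\log(2\pi^4)}{2},\qquad
 \kappa:=\Bigl(\frac{\log n}{2\gamma}\Bigr)^{5/4}
 =1+\cO\Bigl(\frac{\log\log n}{\log n}\Bigr).
\end{equation}
Throughout, $n$ is sufficiently large. The constants in $\cO(\cdot)$ and
$\lesssim$ are absolute unless stated otherwise.

\begin{theorem}[Gumbel distribution]\label{thm gumbel}
For $\beta\in\{1,2\}$, uniformly in $t\in\R$,
\begin{equation}\label{gum}
\begin{split}
 \Prob\Bigl(\max_j\Re\sigma_j<1+\sqrt{\frac{\gamma}{4n}}
 +\frac{t}{\sqrt{4\gamma n}}\Bigr)
 &=\exp\Bigl(-\frac\beta2\kappa e^{-t}\Bigr)+\cO\Bigl(\frac1{\log n}\Bigr)\\
 &=\exp\Bigl(-\frac\beta2e^{-t}\Bigr)
 +\cO\Bigl(\frac{\log\log n}{\log n}\Bigr).
\end{split}
\end{equation}
\end{theorem}

The limit law is due to Bender~\cite{Ben} for $\beta=2$ and to Akemann and
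Phillips~\cite{AP} for $\beta=1$, who treated the elliptic ensembles by saddle
point methods. Cipolloni, Erd\H{o}s, Schr\"oder and Xu~\cite[Theorem~1]{CESX}
found a direct proof for Ginibre matrices, with error
$\cO((\log\log n)^2/\log n)$ for fixed $t$. Building on their estimates, Hu
and Ma~\cite{HM} identified the factor $\kappa$ and showed that
$\log\log n/\log n$ is the exact uniform rate. What is new here is the proof.

The Gumbel law is a void probability of a limiting Poisson process. Define
rescaled eigenvalues $x_j+\ii y_j$ and a measure $\nu$ on $\CC$ by
\[
 \sigma_j=1+\sqrt{\frac{\gamma}{4n}}+\frac{x_j}{\sqrt{4\gamma n}}
 +\frac{\ii y_j}{(\gamma n)^{1/4}},\qquad
 \dif\nu(x+\ii y):=\frac{e^{-x-y^2}}{\sqrt\pi}\dif x\dif y.
\]
Let $\F:=\CC$ for $\beta=2$ and $\F:=\HC:=\{\Im z>0\}$ for $\beta=1$. Our
argument also gives~\cite[Theorem~2]{CESX}, again with a smaller error.

\begin{theorem}[Poisson point process]\label{thm poisson}
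Let $t\in\R$, and let $f\colon\CC\to[0,\infty)$ be a measurable function
vanishing on $\{\Re z<t\}$. Then, with a constant depending only on $t$,
\begin{equation}\label{pois}
 \E\exp\Bigl(-\sum_{j\colon\sigma_j\in\F}f(x_j+\ii y_j)\Bigr)
 =\exp\Bigl(-\int_\F(1-e^{-f})\dif\nu\Bigr)
 +\cO\Bigl(\frac{\log\log n}{\log n}\Bigr).
\end{equation}
For $\beta=1$ this remains true if the real eigenvalues are included in the
sum. If moreover $f(z)=f(\ov z)$, then the sum over all $n$ eigenvalues
satisfies~\eqref{pois} with $2f$ in place of $f$ on the right.\footnote{In
the arXiv version of~\cite[Theorem~2]{CESX} the sum runs over all eigenvalues
and the right side contains $1-e^{-f}$. For $\beta=1$ this has to be read as
counting each conjugate pair once: the number of non-real eigenvalues in a
symmetric set is even, so it cannot have a nontrivial Poisson limit.}
\end{theorem}

We keep the strategy of~\cite{RS,CESX}: the quantities in both theorems are
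expressed by a determinant $\det(1-T)$, which is close to $e^{-\Tr T}$ if the
Hilbert--Schmidt norm $\|T\|_2$ is small. The main work in~\cite{CESX} is a
pointwise analysis of the kernel of $T$. It uses three uniform expansions of
the incomplete Gamma function, two of them for complex arguments, and treats
nearby points, distant points and the tails separately. Three observations
make this analysis unnecessary.

First, the indicator of the relevant half-plane lies below a radial
exponential weight. Monomials remain orthogonal for this weight, so the
resulting bound on $\|T\|_2$ is a direct application of Parseval's identity.
Thus rotation invariance is useful even though the event in~\eqref{gum} is not
rotation invariant. Second, tilting by the same weight gives one estimate for
the diagonal of the kernel that is valid on the entire half-plane, so the trace
needs no truncation. Third, the real ensemble is described by a scalar kernel,
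whose extra factor $z-\ov w$ can be absorbed into the same weight. Finally, we
exclude real eigenvalues by a first moment bound. This replaces the limit
theorem of~\cite{PTZ} used in~\cite{CESX} and provides a rate for that step.

The ingredients are classical. Orthogonality of monomials underlies Kostlan's
description of the moduli~\cite{Kos}, and exponential tilting is the method of
Cram\'er and Chernoff. The unweighted Parseval identity is used in~\cite{CESX}
for the tails. For truncated unitary matrices, Ma and Meng~\cite{MM} also work
in the monomial basis, where they bound $\|T\|_2$ entry by entry. From random
matrix theory we quote only the exact finite-$n$
formulas~\eqref{det complex}, \eqref{pfaffian} and~\eqref{real density}.

\section{Complex Ginibre}\label{sec complex}

We work with the eigenvalues $z_j:=\sqrt n\sigma_j$ of $\sqrt nX$. Set
\begin{equation}\label{K}
 K(z,w):=\sum_{k=0}^m\phi_k(z)\ov{\phi_k(w)},\qquad
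 \phi_k(z):=\frac{z^ke^{-|z|^2/2}}{\sqrt{\pi k!}},
\end{equation}
where $m:=n-1$ for $\beta=2$ and $m:=n-2$ for $\beta=1$. For $\beta=2$ the
$k$-point correlation function of the $z_j$ is
$\det(K(w_a,w_b))_{a,b=1}^k$~\cite{Gin}. Expanding the product therefore gives,
for measurable $g\colon\CC\to[0,1]$, the Fredholm determinant
\begin{equation}\label{det complex}
 \E\prod_{j=1}^n(1-g(z_j))=\det(1-T),\qquad
 T(z,w):=\sqrt{g(z)g(w)}\,K(z,w),
\end{equation}
of a finite rank operator on $L^2(\CC)$.

Any finite rank operator $T$, normal or not, with nonzero eigenvalues $\mu_j$
satisfies $\det(1-T)=\prod(1-\mu_j)$, $\Tr T=\sum\mu_j$ and Schur's inequality
$\sum|\mu_j|^2\le\|T\|_2^2$. Since $|\log(1-\mu)+\mu|\le|\mu|^2$ for
$|\mu|\le1/2$, it follows that
\begin{equation}\label{det tr}
 \bigl|\log|\det(1-T)|+\Re\Tr T\bigr|\le\|T\|_2^2
 \qquad\text{whenever }\|T\|_2\le1/2.
\end{equation}

\subsection{Scaling limit for the rightmost eigenvalues}\label{sec scaling}

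From now on $x,y$ denote the coordinates of $z$ given by
\begin{equation}\label{coord}
 z=\sqrt n+\frac{\gamma+x}{2\sqrt\gamma}+\frac{\ii y}{\sqrt\lambda},\qquad
 \lambda:=\sqrt{\frac\gamma n},\qquad
 \dif^2z=\frac{\dif x\dif y}{2\sqrt{\gamma\lambda}}.
\end{equation}
The coordinates of $z_j$ are then $x_j,y_j$, and in $\int g\dif\nu$ we regard
$g(z)$ as a function of $x+\ii y$. Let $A(t):=\{z\colon x\ge t\}$. Note that
$\gamma\sim\frac12\log n$, while $\sqrt\lambda$ and $e^{-\gamma/2}$ are both
$n^{-1/4+o(1)}$.

\begin{proposition}\label{prop complex}
Let $t\ge-\log\gamma$, and let $g\colon\CC\to[0,1]$ be measurable and vanish
outside $A(t)$. Then the operator $T$ in~\eqref{det complex} satisfies
\begin{equation}\label{tr hs}
 \Tr T=\kappa\int_\CC g\dif\nu+\cO\Bigl(\frac{(1+t^2)e^{-t}}{\gamma}\Bigr),
 \qquad \|T\|_2^2\lesssim n^{-1/5}.
\end{equation}
\end{proposition}

We first deduce the theorems for $\beta=2$, keeping $\beta$ in the notation for
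later use. By \eqref{det complex}, \eqref{det tr} and~\eqref{tr hs},
\begin{equation}\label{master}
 \E\prod_{j\colon z_j\in\F}(1-g(z_j))
 =\exp\Bigl(-\frac\beta2\kappa\int_\CC g\dif\nu
 +\cO\Bigl(\frac{(1+t^2)e^{-t}}{\gamma}+n^{-1/5}\Bigr)\Bigr).
\end{equation}
Theorem~\ref{thm poisson} follows from~\eqref{gamma} on choosing
$g(z)=1-e^{-f(x+\ii y)}$.

For Theorem~\ref{thm gumbel} choose $g=\mathbf 1_{A(t)}$, so that
$\int g\dif\nu=e^{-t}$. If $|t|\le\log\gamma$, the exponent in~\eqref{master}
is $-\frac\beta2\kappa e^{-t}(1+\cO((1+t^2)/\gamma))$. By the mean value
theorem, the error in the first line of~\eqref{gum} is then
\[
 \lesssim\gamma^{-1}(1+t^2)e^{-t}\exp(-e^{-t}/4)\lesssim\gamma^{-1}.
\]
In particular, the probability and the main term are both $\cO(1/\gamma)$ at
$t=-\log\gamma$, and both $1-\cO(1/\gamma)$ at $t=\log\gamma$. By monotonicity
the first line of~\eqref{gum} holds for all $t$. The second line follows from
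$|e^{-\kappa s}-e^{-s}|\le\kappa-1$ for $s\ge0$.

The next lemma contains all we need to know about $K$, for either value of
$\beta$.

\begin{lemma}\label{kernel lemma}
Let $m\in\{n-1,n-2\}$. For every $w\in\CC$,
\begin{equation}\label{parseval}
 \int_\CC e^{x+y^2}|K(z,w)|^2\dif^2z\lesssim e^{-\gamma/2}K(w,w).
\end{equation}
For all $x\ge-\gamma$ and $y\in\R$,
\begin{equation}\label{diag}
 \frac{K(z,z)}{2\sqrt{\gamma\lambda}}=\kappa\frac{e^{-x-y^2}}{\sqrt\pi}
 \Bigl(1+\cO\Bigl(\min\Bigl\{1,\frac{1+x^2+y^4}{\gamma}\Bigr\}\Bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop complex}]
The formula for $\Tr T=\int g(z)K(z,z)\dif^2z$ follows by
integrating~\eqref{diag}, since
$\int_{x\ge t}(1+x^2+y^4)\dif\nu\lesssim(1+t^2)e^{-t}$. For the norm we use
$g(z)\le e^{x-t+y^2}$, then~\eqref{parseval}, and then~\eqref{diag}:
\[
 \|T\|_2^2=\iint g(z)|K(z,w)|^2g(w)\dif^2z\dif^2w
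 \lesssim e^{-t-\gamma/2}\int_{A(t)}K(w,w)\dif^2w
 \lesssim e^{-2t-\gamma/2}.
\]
As $e^{-t}\le\gamma$, this is $\cO(n^{-1/5})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel lemma}]
Let $u(v):=\lambda(v-n)-\gamma$. By~\eqref{coord},
\begin{equation}\label{radial}
 u(|z|^2)=x+y^2+\delta,\qquad
 0\le\delta:=\frac{\lambda(\gamma+x)^2}{4\gamma}\lesssim\frac{1+x^2}{\gamma}.
\end{equation}
Since $-\log(1-\lambda)=\lambda+\lambda^2/2+\cO(\lambda^3)$ and
$n\lambda^2=\gamma$, we also have
\begin{equation}\label{M}
 M:=e^{-\lambda n-\gamma}(1-\lambda)^{-m}=e^{-\gamma/2+\cO(\gamma\lambda)}.
\end{equation}

In polar coordinates one finds
$\int e^{\lambda|z|^2}\phi_k\ov{\phi_l}\dif^2z=(1-\lambda)^{-k-1}\mathbf 1_{k=l}$.
Hence
\[
 \int_\CC e^{u(|z|^2)}|K(z,w)|^2\dif^2z
 =e^{-\lambda n-\gamma}\sum_{k=0}^m\frac{|\phi_k(w)|^2}{(1-\lambda)^{k+1}}
 \le\frac{M}{1-\lambda}K(w,w),
\]
which by~\eqref{radial} and~\eqref{M} proves~\eqref{parseval}.

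For~\eqref{diag} let $p(v):=v^me^{-v}/m!$. The derivative of
$e^{-v}\sum_{k\le m}v^k/k!$ is $-p(v)$, so
$\pi K(z,z)=\int_{|z|^2}^\infty p(v)\dif v$. In the variable $u=u(v)$ we have
the identity
\[
 p(v)=Mp(m)\,e^{-u}\theta(u),\qquad \theta(u):=\frac{p(s)}{p(m)},\qquad
 s:=(1-\lambda)v=n-\gamma+\frac{1-\lambda}{\lambda}u.
\]
The inequalities $1-m/s\le\log(s/m)\le s/m-1$ show that
$\log\theta=m\log(s/m)+m-s$ lies between $-(s-m)^2/s$ and $0$. If
$u\ge-\gamma$, then $v\ge n$ and $s\ge n/2$, so that
\begin{equation}\label{theta}
 0\le1-\theta(u)\le\frac{(s-m)^2}{s}
 \lesssim\frac{\gamma^2+u^2/\lambda^2}{n}\lesssim\frac{1+u^2}{\gamma}.
\end{equation}
Writing $a:=x+y^2\ge-\gamma$ and changing variables from $v$ to $u$, we get
\[
 \frac{K(z,z)}{2\sqrt{\gamma\lambda}}
 =\frac{Mp(m)}{2\pi\gamma^{1/2}\lambda^{3/2}}\,I,\qquad
 I:=\int_{a+\delta}^\infty e^{-u}\theta(u)\dif u.
\]
By~\eqref{radial} and~\eqref{theta} we have $0\le I\le e^{-a}$ and
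\[
 e^{-a}-I\le\delta e^{-a}+\int_a^\infty e^{-u}(1-\theta(u))\dif u
 \lesssim e^{-a}\,\frac{1+x^2+y^4}{\gamma}.
\]
Finally, by~\eqref{M} and Stirling's formula
$p(m)=(2\pi n)^{-1/2}(1+\cO(1/n))$, the factor in front of $I$ is
$1+\cO(1/\gamma)$ times
\[
 \frac{n^{1/4}e^{-\gamma/2}}{(2\pi)^{3/2}\gamma^{5/4}}
 =\frac{2^{1/4}\pi(\log n)^{5/4}}{(2\pi)^{3/2}\gamma^{5/4}}
 =\frac{\kappa}{\sqrt\pi}.\qedhere
\]
\end{proof}

\section{Real Ginibre}

Now $\beta=1$ and $m=n-2$. The $k$-point correlation function of the
eigenvalues $z_j\in\HC$ is $\Pf(L(w_a,w_b))_{a,b=1}^k$, where
\begin{equation}\label{pfaffian}
\begin{split}
 L(z,w)&:=\begin{pmatrix}-\ii S(z,\ov w)&S(z,w)\\
 S(\ov z,\ov w)&\ii S(\ov z,w)\end{pmatrix},\\
 S(z,w)&:=\frac{\ii(\ov w-z)}{\sqrt{2\pi}}e^{-(z^2+\ov w^2)/2}
 \sqrt{\erfc(\sqrt2|\Im z|)\erfc(\sqrt2|\Im w|)}
 \sum_{k=0}^{n-2}\frac{(z\ov w)^k}{k!}.
\end{split}
\end{equation}
This is~\cite[Theorem~8]{BS} for even $n$, and the formula is the same for odd
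$n$~\cite{Sin,SW}; see also~\cite[Section~2]{RS} and~\cite[Lemma~2.1]{GLX}.

Let $g\colon\CC\to[0,1]$ be measurable with $g(z)=g(\ov z)$, and let
$J:=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. Expanding the
product shows that $\E\prod_{z_j\in\HC}(1-g(z_j))$ is the Fredholm Pfaffian
$\Pf(J-\sqrt gL\sqrt g)$. Its square is $\det(1-\sqrt gLJ^{-1}\sqrt g)$
by~\cite[Section~8]{Rai}, and
\[
 L(z,w)J^{-1}=\begin{pmatrix}S(z,w)&\ii S(z,\ov w)\\
 \ii S(\ov z,w)&-S(\ov z,\ov w)\end{pmatrix}.
\]
We identify $L^2(\HC)\oplus L^2(\HC)$ with $L^2(\CC)$ by reflecting the second
copy of $\HC$ in the real axis. With $\epsilon:=1$ on $\HC$ and
$\epsilon:=\ii$ elsewhere, this gives a scalar kernel:
\begin{equation}\label{det real}
 \Bigl(\E\prod_{j\colon z_j\in\HC}(1-g(z_j))\Bigr)^2=\det(1-T),\qquad
 T(z,w):=\epsilon(z)\epsilon(w)\sqrt{g(z)g(w)}\,S(z,w).
\end{equation}

\begin{proposition}\label{prop real}
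Let $t$ and $g$ be as in Proposition~\ref{prop complex}, and assume that
$g(z)=g(\ov z)$. Then the operator $T$ in~\eqref{det real} also
satisfies~\eqref{tr hs}.
\end{proposition}

\begin{proof}
Comparing~\eqref{pfaffian} with~\eqref{K}, we see that
\begin{equation}\label{T real}
\begin{split}
 T(z,z)&=2|\Im z|\,h(z)g(z)K(z,z),\\
 |T(z,w)|^2&=|z-\ov w|^2h(z)h(w)g(z)g(w)|K(z,w)|^2,
\end{split}
\end{equation}
where
\[
 h(z):=\sqrt{\frac\pi2}\,e^{2(\Im z)^2}\erfc(\sqrt2|\Im z|)
 =\int_0^\infty e^{-2|\Im z|s-s^2/2}\dif s.
\]
Integration by parts gives
$1-2|\Im z|h(z)=\int_0^\infty se^{-2|\Im z|s-s^2/2}\dif s$. In both integrals
we may drop either term of the exponent. Since $\Im z=y/\sqrt\lambda$, this
yields
\begin{equation}\label{h}
 h(z)\lesssim\min\{1,\sqrt\lambda/|y|\},\qquad
 0\le1-2|\Im z|h(z)\le\min\{1,\lambda/y^2\}.
\end{equation}

By~\eqref{diag}, \eqref{T real} and~\eqref{h},
\[
 \Bigl|\Tr T-\int g(z)K(z,z)\dif^2z\Bigr|
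 \lesssim e^{-t}\int_\R\min\{1,\lambda/y^2\}\dif y=4\sqrt\lambda\,e^{-t}.
\]
The trace formula now follows by integrating~\eqref{diag} as before.

For the norm, let $r:=\sqrt n+(\gamma+t)/(2\sqrt\gamma)$ be the real point on
the boundary of $A(t)$. Then $|z-\ov w|^2\le2|z-r|^2+2|w-r|^2$, and for
$z\in A(t)$ the first bound in~\eqref{h} gives
\[
 |z-r|^2h(z)\lesssim(x-t)^2+\frac{|y|}{\sqrt\lambda}
 \lesssim\frac{e^{x-t+y^2}}{\sqrt\lambda}.
\]
Using the symmetry between $z$ and $w$, then~\eqref{parseval}, and
then~\eqref{diag} and~\eqref{h}, we obtain
\[
\begin{split}
 \|T\|_2^2
 &\le4\iint_{A(t)^2}|z-r|^2h(z)|K(z,w)|^2h(w)\dif^2z\dif^2w\\
 &\lesssim\frac{e^{-t-\gamma/2}}{\sqrt\lambda}\int_{A(t)}h(w)K(w,w)\dif^2w\\
 &\lesssim e^{-2t-\gamma/2}
 \int_\R\min\Bigl\{\frac1{\sqrt\lambda},\frac1{|y|}\Bigr\}e^{-y^2}\dif y.
\end{split}
\]
The last integral is $\cO(\log n)$ and $e^{-t}\le\gamma$, so
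$\|T\|_2^2\lesssim\gamma^3e^{-\gamma/2}\lesssim n^{-1/5}$.
\end{proof}

The expectation in~\eqref{det real} is nonnegative, so~\eqref{det tr} and
Proposition~\ref{prop real} prove~\eqref{master} for $\beta=1$. Every function
on $\HC$ has a symmetric extension $g$, and
$\frac12\int_\CC g\dif\nu=\int_\HC g\dif\nu$. The deduction in
Section~\ref{sec scaling} therefore gives~\eqref{pois}, as well
as~\eqref{gum} with the maximum restricted to the non-real eigenvalues.

We finish by showing that
\begin{equation}\label{no real}
 \Prob\bigl(z_j\in A(t)\cap\R\text{ for some }j\bigr)\lesssim1/\gamma
 \qquad\text{for }t\ge-\log\gamma.
\end{equation}
This probability is at most $\int_r^\infty\rho(s)\dif s$, where $r$ is as above
and $\rho$ is the intensity of the real eigenvalues. By Edelman, Kostlan and
Shub~\cite{EKS} (see also the kernel in~\cite[Proposition~2.2]{RS}), for $s>0$
\begin{equation}\label{real density}
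 \rho(s)=\sqrt{\frac\pi2}\,K(s,s)
 +\frac{s^{n-1}e^{-s^2/2}}{\sqrt{2\pi}\,(n-2)!}\int_0^sv^{n-2}e^{-v^2/2}\dif v.
\end{equation}
By~\eqref{diag}, the first term contributes
$\cO(\sqrt\lambda\,e^{-t})=\cO(1/\gamma)$. For the second, let
$c_k:=\int_0^\infty v^ke^{-v^2/2}\dif v$. From $c_0c_1=\sqrt{\pi/2}$ and
$c_{k+1}=kc_{k-1}$ we get $c_{n-2}c_{n-1}=\sqrt{\pi/2}\,(n-2)!$. So the second
term is at most $s^{n-1}e^{-s^2/2}/c_{n-1}$, which is the density of the length
of a standard Gaussian vector $\xi\in\R^n$. The variable $|\xi|^2$ has mean $n$
and variance $2n$, and $r^2-n\ge(\gamma+t)/\lambda\ge\sqrt{\gamma n}/2$.
Chebyshev's inequality thus bounds the contribution of the second term by
$\Prob(|\xi|^2\ge r^2)\le8/\gamma$. This proves~\eqref{no real}.

By~\eqref{no real}, including the real eigenvalues changes the left sides
of~\eqref{gum} and~\eqref{pois} by $\cO(1/\gamma)$ when $t\ge-\log\gamma$. For
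smaller $t$, the probability in~\eqref{gum} and its main terms are
$\cO(1/\gamma)$ by monotonicity. Lastly, if $f$ is symmetric, then outside the
event in~\eqref{no real} its sum over all eigenvalues is twice its sum over
those in $\HC$, and we apply~\eqref{pois} to $2f$. Theorems~\ref{thm gumbel}
and~\ref{thm poisson} are proved.

\begin{thebibliography}{99}

\bibitem{AP} G.~Akemann and M.~J. Phillips, \emph{The interpolating Airy
kernels for the $\beta=1$ and $\beta=4$ elliptic Ginibre ensembles}, J. Stat.
Phys. \textbf{155} (2014), 421--465.

\bibitem{Ben} M.~Bender, \emph{Edge scaling limits for a family of
non-Hermitian random matrix ensembles}, Probab. Theory Related Fields
\textbf{147} (2010), 241--271.

\bibitem{BS} A.~Borodin and C.~D. Sinclair, \emph{The Ginibre ensemble of real
random matrices and its scaling limits}, Comm. Math. Phys. \textbf{291} (2009),
177--224.

\bibitem{CESX} G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder and Y.~Xu,
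\emph{Directional extremal statistics for Ginibre eigenvalues}, J. Math. Phys.
\textbf{63} (2022), 103303; arXiv:2206.04443.

\bibitem{EKS} A.~Edelman, E.~Kostlan and M.~Shub, \emph{How many eigenvalues of
a random matrix are real?}, J. Amer. Math. Soc. \textbf{7} (1994), 247--267.

\bibitem{Gin} J.~Ginibre, \emph{Statistical ensembles of complex, quaternion,
and real matrices}, J. Math. Phys. \textbf{6} (1965), 440--449.

\bibitem{GLX} A.~Goel, P.~Lopatto and X.~Xie, \emph{Central limit theorem for
the complex eigenvalues of Gaussian random matrices}, arXiv:2306.10243.

\bibitem{HM} X.~Hu and Y.~Ma, \emph{Convergence rate of extreme eigenvalue of
Ginibre ensembles to Gumbel distribution}, arXiv:2506.04560.

\bibitem{Kos} E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear
Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{MM} Y.~Ma and X.~Meng, \emph{Limiting distributions of the rightmost
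eigenvalue of the truncated circular unitary ensemble across all truncation
regimes}, arXiv:2610.16216.

\bibitem{PTZ} M.~Poplavskyi, R.~Tribe and O.~Zaboronski, \emph{On the
distribution of the largest real eigenvalue for the real Ginibre ensemble},
Ann. Appl. Probab. \textbf{27} (2017), 1395--1413.

\bibitem{Rai} E.~M. Rains, \emph{Correlation functions for symmetrized
increasing subsequences}, arXiv:math/0006097.

\bibitem{Rid} B.~Rider, \emph{A limit theorem at the edge of a non-Hermitian
random matrix ensemble}, J. Phys. A \textbf{36} (2003), 3401--3409.

\bibitem{RS} B.~Rider and C.~D. Sinclair, \emph{Extremal laws for the real
Ginibre ensemble}, Ann. Appl. Probab. \textbf{24} (2014), 1621--1651.

\bibitem{Sin} C.~D. Sinclair, \emph{Correlation functions for $\beta=1$
ensembles of matrices of odd size}, J. Stat. Phys. \textbf{136} (2009), 17--33.

\bibitem{SW} H.-J. Sommers and W.~Wieczorek, \emph{General eigenvalue
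correlations for the real Ginibre ensemble}, J. Phys. A \textbf{41} (2008),
405003.

\end{thebibliography}
\end{document}
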